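\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bb}{{\bar\beta}}
\newcommand{\Fb}{\overline F}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Extremes of stable-regenerative models with arbitrary tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stable-regenerative models are stationary sequences driven by a Poisson system of renewal processes with tail index $\beta\in(0,1)$. We prove a limit theorem for the extremes of an arbitrary increasing functional of this system, with no assumption on its marginal law. When $1/(1-\beta)$ is not an integer, every subsequential limit is described by a Cox process directed by intersection local times of stable regenerative sets, and we give a necessary and sufficient condition for short-range dependence. We then find the phase diagram of $p$-fold integrals with positive jumps and L\'evy tails of the type $\exp(-x^\gamma)$. (i) For $\gamma<1$ the phase is selected by a variational problem. For $p=1$ this gives the limit for every $\beta$, where only $\beta<1/2$ was known. For $p\ge2$ short-range dependence can return as the memory increases. (ii) For gamma marginals the extremal index is given by the Poisson--Dirichlet distribution, and for exponential marginals by Dickman's function. (iii) For $\gamma>1$ the extremal index is one for all $p$ and $\beta$.
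\end{abstract}

\subjclass[2020]{Primary 60G70, 60F17; secondary 60G55, 60K05}
\keywords{Stable regenerative set, random sup-measure, long-range dependence, phase transition, extremal index, multiple integral, Poisson chaos, Dickman function}

\maketitle

\section{Introduction and main results}\label{sec:intro}

\subsection{Background}
The maxima of a stationary stable process grow more slowly than those of an i.i.d.\ sequence exactly when the underlying flow is conservative \cite{S04}. Much of what is known about the conservative case comes from a model of Rosi\'nski and Samorodnitsky \cite{RS96}, which is built from renewal processes whose waiting times have tail index $\beta\in(0,1)$. When the marginal tails are regularly varying, the extremes of this model cluster along stable regenerative sets \cite{OS15,LS16,SW19}. Bai and Wang \cite{BW24} studied the version with a $p$-fold integral and found a phase transition: the extremes are long-range dependent if $\beta>1-1/p$, and short-range dependent otherwise. They point to tails that are not regularly varying as the harder problem.

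On that problem the existing results concern $p=1$. Chen and Samorodnitsky treated lognormal-type tails \cite{CS22} and semi-exponential tails $\exp(-x^\gamma)$, $\gamma<1$ \cite{CS24}, both for $\beta<1/2$. Chen \cite{C25} extended the first result to $\beta>1/2$ with $1/(1-\beta)\notin\N$. The semi-exponential case with $\beta>1/2$ is left open in \cite{CS24}, where non-Gumbel limits are predicted. Each class of tails has needed its own proof. We know of no result for $p\ge2$ outside regular variation, and none for exponential or lighter tails.

In this paper we separate the dependence from the tails. Theorem \ref{thm:general} deals with the dependence for all marginal laws and all multiplicities at once, and leaves a computation at finitely many time points. Theorem \ref{thm:weibull} and Corollary \ref{cor:light} carry out this computation for semi-exponential, exponential and lighter tails.

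\subsection{Stable-regenerative models}
Let $\tau\subset\N_0$ be an aperiodic renewal process started at $0$. As in \cite{BW24}, its waiting time distribution $F$ satisfies
\begin{equation}\label{eq:F}
\Fb(n):=1-F(n)\sim \mathsf C_Fn^{-\beta},\qquad \sup_{n}\frac{n(F(n)-F(n-1))}{\Fb(n)}<\infty .
\end{equation}
Write $u(k):=\PP(k\in\tau)$ and
\[
\bb:=1-\beta,\qquad \beta_q:=1-q\bb,\qquad m:=\max\{q:\beta_q>0\},\qquad m^*:=\min\{q:\beta_q<0\}.
\]
We call $\beta$ \emph{critical} if $\beta_{m+1}=0$, that is, if $\beta\in\{1/2,2/3,3/4,\dots\}$. Delaying $\tau$ by an amount $k\in\N_0$ with mass $\Fb(k)$ gives an infinite shift-invariant measure $\mu$ on subsets of $\N_0$. It satisfies $\mu(k\in\tau)=1$ and
\[
w_n:=\mu(\tau\cap\{1,\dots,n\}\neq\emptyset)\sim \mathsf C_Fn^{\bb}/\bb .
\]
Let $\{(s_i,\tau^{(i)})\}$ be a Poisson process with intensity $ds\,d\mu$, $s>0$. Its points are called \emph{particles}. The number $s_i$ is the \emph{mark} of the particle, and $w_ns_i$ is its \emph{rank}. The marks present at time $k$,
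\[
\xi_k:=\{s_i:k\in\tau^{(i)}\},
\]
form a standard Poisson process on $(0,\infty)$, and $\{\xi_k\}$ is stationary.

A \emph{configuration} is a multiset in $(0,\infty)$ with finitely many points in each $(0,x]$. Small marks will stand for large jumps, so we write $\xi\preceq\xi'$ if $\xi(0,x]\le\xi'(0,x]$ for all $x$. A configuration thus increases when a point is added or moved towards $0$. We write $\xi^\delta$ for the restriction of $\xi$ to $(\delta,\infty)$, and $\xi\cup t$ for $\xi$ with the coordinates of a vector $t$ added. The model is
\begin{equation}\label{eq:model}
X_k=\Phi(\xi_k),\qquad \Phi\text{ measurable and increasing for }\preceq .
\end{equation}

Here is the main example. Let $\nu\ne0$ be a measure on $(0,\infty)$ with $\int(1\wedge x)\,\nu(dx)<\infty$, let $V(s):=\inf\{x>0:\nu(x,\infty)\le s\}$, and let $e_p$ be the $p$-th elementary symmetric function. Then
\begin{equation}\label{eq:multiple}
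X_k=e_p\big(V(s):s\in\xi_k\big)=\sum_{i_1<\dots<i_p}V(s_{i_1})\cdots V(s_{i_p})\,\ind\{k\in\tau^{(i_1)}\cap\dots\cap\tau^{(i_p)}\}
\end{equation}
is a $p$-fold integral with respect to an infinitely divisible random measure with L\'evy measure $\nu$. For $V(s)=s^{-1/\alpha}$, $\alpha<1$, it is the model of \cite{BW24} with positive instead of symmetric jumps, as in \cite{BKW24}.

For $G\subset[0,1]$ put $nG:=\{k\in\{1,\dots,n\}:k/n\in G\}$ and
\[
M_n(G):=\max_{k\in nG}X_k .
\]
This is a random sup-measure in the sense of \cite{OTV90}. Convergence of finite-dimensional distributions over open intervals implies weak convergence of random sup-measures, written $\Rightarrow$. As in \cite{BW24}, we call the extremes \emph{short-range dependent} if the maxima over disjoint intervals are asymptotically independent, and \emph{long-range dependent} otherwise. Intervals $G$ have positive length $|G|$.

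\subsection{Main results: a limit theorem without tail assumptions}
Let $\{\Gamma_i\}$ be the arrival times of a standard Poisson process. For finite $I\subset\N$ write $\Gamma_I=(\Gamma_i)_{i\in I}$, and write $[t]$ for the product of the coordinates of a vector $t$. Independently, let $\{L_I\}_{|I|\le m}$ be the intersection local times of i.i.d.\ randomly shifted $\beta$-stable regenerative sets, as in \cite{BOW20}. They are atomless random measures on $[0,1]$, normalized so that $\E L_I(G)=|G|$, and $L_\emptyset$ is Lebesgue measure. Lemma \ref{lem:local} gives the construction that we use.

Fix levels $\{x_n\}$ and $q\in\{0,\dots,m\}$. Let $0=\eta_0<\eta_1<\cdots$ be the common points of $q$ independent copies of $\tau$, independent of the particles (so $\eta_j=j$ if $q=0$). For $t\in(0,\infty)^q$, $K>0$ and $\ell\in\N$ set
\begin{equation}\label{eq:psi}
\psi_{n,K,\ell}(t):=\frac{n}{\ell\,w_n^q}\,\PP\Big(\max_{0\le j<\ell}\Phi\big(\xi_{\eta_j}^{K/w_n}\cup t/w_n\big)>x_n\Big).
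\end{equation}
Thus the particles of rank at most $K$ are removed, and $q$ particles with ranks $t_1,\dots,t_q$ are planted. For $\ell=1$ only one Poisson process is involved. Larger values of $\ell$ account for local clustering.

We call the levels \emph{regular} if $\psi_{K,\ell}(t):=\lim_n\psi_{n,K,\ell}(t)$ exists in $[0,\infty]$ for all $q\le m$, all $K,\ell\in\N$ and almost every $t$. The functions \eqref{eq:psi} decrease in each coordinate of $t$. So, by Helly's selection argument, \emph{any levels are regular along a subsequence}. For regular levels define
\[
\psi_{\infty,\ell}:=\inf_K\psi_{K,\ell},\qquad \phi:=\inf_\ell\psi_{\infty,\ell},\qquad
\Lambda:=\sum_{I\subset\N,\ |I|\le m}\phi(\Gamma_I)\,L_I ,
\]
with $\infty\cdot0=0$. At critical $\beta$, and only there, we need the condition
\begin{equation}\label{eq:gap}
\lim_{n\to\infty}\psi_{n,\log^2n,1}(t)=\psi_{\infty,1}(t)\qquad\text{for all $q\le m$ and almost every }t\in(0,\infty)^q .
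\end{equation}

\begin{Thm}\label{thm:general}
Let $\Phi$ be any increasing functional and let $G_1,\dots,G_d\subset[0,1]$ be disjoint intervals. For $h=1,\dots,d$ let $\{x_n^{(h)}\}$ be regular levels, with associated measure $\Lambda^{(h)}$. If $\beta$ is critical, assume that they satisfy \eqref{eq:gap}. Then
\begin{equation}\label{eq:main}
\lim_{n\to\infty}\PP\big(M_n(G_h)\le x_n^{(h)},\ h=1,\dots,d\big)=\E\exp\Big(-\sum_{h=1}^d\Lambda^{(h)}(G_h)\Big).
\end{equation}
The same holds along any subsequence on which the hypotheses hold.
\end{Thm}

For non-critical $\beta$, formula \eqref{eq:main} therefore covers every limit of $M_n$, for every marginal law and every normalization. It also gives the exact boundary between the two phases.

\begin{Coro}\label{cor:criterion}
Let $\{x_n\}$ be as in Theorem \ref{thm:general}, with $\lim_n\PP(M_n([0,1])\le x_n)>0$. The events $\{M_n(G)\le x_n\}$ are asymptotically independent for disjoint intervals $G$ if and only if
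\[
\lim_{K\to\infty}\lim_{n\to\infty}\frac n{w_n^q}\,\PP\big(\Phi(\xi_0^{K/w_n}\cup t/w_n)>x_n\big)=0
\]
for $q=1,\dots,m$ and almost every $t\in(0,\infty)^q$.
\end{Coro}

\subsection{Main results: phase transitions for semi-exponential and light tails}
Consider \eqref{eq:multiple} and let $\gamma\in(0,1)$. Assume that
\begin{equation}\label{eq:W}
\nu(H(y),\infty)\sim e^{-y}\ \text{ as }y\to\infty,\quad\text{with $H\in C^2$ and $H''$ regularly varying of index }1/\gamma-2 .
\end{equation}
This holds if $\nu(x,\infty)\sim cx^a\exp(-x^\gamma)$. A jump of size $H(z\log n)$ has probability about $n^{-z}$ at a given time, and none with $z>\bb$ appears up to time $n$. This leads to the problem
\begin{equation}\label{eq:var}
\text{maximize } Q(z):=e_p\big(z_1^{1/\gamma},z_2^{1/\gamma},\dots\big)\quad\text{over }\ \bb\ge z_1\ge z_2\ge\dots\ge0,\ \ \sum_iz_i\le1 .
\end{equation}
By Lemma \ref{lem:var}, a maximizer $z^*$ has sum one and consists of $q$ coordinates equal to $\bb$, then $r$ equal coordinates in $(0,\bb)$, and then zeros. We call $(q,r)$ its \emph{type} and put $N:=q+r$. The maximizer is unique for all $(\beta,\gamma)$ if $p=1$, and for Lebesgue almost all $(\beta,\gamma)$ if $p\ge2$. The same lemma shows that
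\[
\kappa:=\frac{\partial_1Q}{\partial_NQ}(z^*)>1\ \text{ if }q,r\ge1,\qquad
\sigma:=\frac{\partial_{N-1}\partial_NQ-\partial_N^2Q}{\partial_NQ}(z^*)>0\ \text{ if }r\ge2 .
\]

For $q\le m$ let $Z_{q,\kappa}:=\sum_{|I|=q}[\Gamma_I]^{-\kappa}L_I$. Given $Z_{q,\kappa}$, let $\mathcal N$ be a Poisson process on $\R\times[0,1]$ with intensity $e^{-x}dx\,Z_{q,\kappa}(dt)$, and put
\[
\cM_{q,\kappa}(G):=\sup\{x:(x,t)\in\mathcal N,\ t\in G\}.
\]
For $q=0$ the parameter $\kappa$ plays no role, and we get the independently scattered Gumbel sup-measure $\cM^{\rm is}$. Finally let $\Psi(y_1,\dots,y_N):=e_p(H(y_1),\dots,H(y_N))$.

\begin{Thm}\label{thm:weibull}
Let $p\in\N$ and $\beta,\gamma\in(0,1)$. Assume \eqref{eq:W}, and that \eqref{eq:var} has a unique maximizer, of type $(q,r)$. Then
\[
\frac{M_n-b_n}{a_n}\Rightarrow\log\mathfrak C+\begin{cases}\cM_{q,\kappa},&\text{if $q\ge1$ and $r\ge1$},\\ \cM^{\rm is},&\text{if $q=0$ or $r=0$}.\end{cases}
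\]
Here $a_n:=\partial_N\Psi(y^{(n)})$, where $y^{(n)}\in\R^N$ has its first $q$ coordinates equal to $\log w_n$. The other quantities are as follows.
\begin{enumerate}[(i)]
\item If $r\ge1$, the last $r$ coordinates of $y^{(n)}$ are equal, the sum of all $N$ coordinates is $\log n+\frac{r-1}2\log\log n$, and
\[
b_n=\Psi(y^{(n)}),\qquad \mathfrak C=\mathfrak q_N\frac{(2\pi/\sigma)^{(r-1)/2}}{r!\sqrt r},\qquad \mathfrak q_N:=\Big(\sum_{k\ge0}u(k)^N\Big)^{-1}.
\]
For $r=1$ this means $\mathfrak C=\mathfrak q_N$.
\item If $r=0$, so that $\beta=1-1/q$, then
\[
b_n=\Psi(y^{(n)})-a_n\log\rho_n,\qquad\rho_n:=\frac{\log n}{(\log\log n)^{q-1}},\qquad \mathfrak C=\frac{(\Gamma(\beta)\Gamma(2-\beta))^q}{q!\,(q-1)!}.
\]
\end{enumerate}
\end{Thm}

By Corollary \ref{cor:criterion}, the first case of the theorem is long-range dependent. The phase diagram differs from that of \cite{BW24} in several ways, which are verified in Section \ref{sec:var}.
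\begin{enumerate}[(1)]
\item Let $p=1$. For non-critical $\beta$ the type is $(m,1)$ and $\kappa=(\bb/\beta_m)^{1/\gamma-1}$. For $\beta<1/2$ the limit is that of \cite{CS24}. For $\beta>1/2$ its marginal law is not Gumbel, as predicted there. At each critical $\beta$ the extremes are short-range dependent.
\item Let $p\ge2$, and suppose that $\binom NpN^{-p/\gamma}$ has a unique maximizer $N^*$. The extremes are short-range dependent for all $\beta\le1-1/N^*$. For small $\gamma$ we have $N^*=p$, which is the threshold in \cite{BW24}, but $N^*\to\infty$ as $\gamma\uparrow1$.
\item The phase need not be monotone in the memory, even away from critical values. For $p=2$ and $\gamma=2/3$, the extremes are short-range dependent for $\beta\le1/2$ and long-range dependent just above $1/2$. They are short-range dependent again on an interval ending at $2/3$, and long-range dependent for all non-critical $\beta>2/3$.
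\end{enumerate}

For lighter tails the natural quantity is the extremal index. We first give a formula for general $\Phi$.

\begin{Thm}\label{thm:index}
Let $\Phi$ be increasing and let $\beta\in(0,1)$. Suppose that, possibly along a subsequence, $n\PP(X_0>x_n)\to\lambda\in(0,\infty)$ and that, conditionally on $X_0>x_n$,
\[
D_n:=\frac{\log(1/\min\xi_0)}{\log n}\ \text{ converges in law to some $D$ with }\PP(D=\bb)=0 .
\]
Put $\theta:=\PP(D<\bb)$. Assume that $\theta=0$, or that $D=0$ almost surely, or that
\begin{equation}\label{eq:AI}
\PP(X_k>x_n\mid X_0>x_n)\to0\qquad\text{for every }k\ge1 .
\end{equation}
Then for every finite union $G$ of intervals,
\begin{equation}\label{eq:index}
\PP(M_n(G)\le x_n)\to e^{-\theta\lambda|G|}.
\end{equation}
\end{Thm}

\begin{Coro}\label{cor:light}
Consider \eqref{eq:multiple} with any $\beta\in(0,1)$, and let $n\PP(X_0>x_n)\to\lambda\in(0,\infty)$, possibly along a subsequence. Then \eqref{eq:index} holds in the following cases.
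\begin{enumerate}[(i)]
\item If $p=1$ and $\nu(dx)=cx^{a-1}e^{-x}dx$ with $c>0$ and $a>-1$, then
\[
\theta=\begin{cases}0,&a<0,\\ \PP(P_c<1-\beta),&a=0,\\ 1,&a>0,\end{cases}
\]
where $P_c$ is the largest part of a Poisson--Dirichlet partition with parameter $c$.
\item If $p\ge2$ and $\log\nu(x,\infty)\sim-x$, then $\theta=1$.
\item If $p\ge1$ and $\nu(x,\infty)\le\exp(-x^\gamma)$ for some $\gamma>1$ and all large $x$, then $\theta=1$.
\end{enumerate}
\end{Coro}

For $a=0$ and $c=1$ the $X_k$ are standard exponential, and $\theta$ is the value of Dickman's function at $1/(1-\beta)$. In particular $\theta=1+\log(1-\beta)$ for $\beta\le1/2$. Table \ref{tab} collects the regimes.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
L\'evy tail & regime & extremes\\ \hline
$\gamma<1$ & $q\ge1$, $r\ge1$ & long-range, limit $\cM_{q,\kappa}$\\
$\gamma<1$ & $q=0$ or $r=0$ & short-range, limit $\cM^{\rm is}$\\
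gamma, $p=1$ & all $\beta$ & short-range, $\theta=\PP(P_c<1-\beta)$\\
$\gamma=1$ and $p\ge2$, or $\gamma>1$ & all $\beta$ & short-range, $\theta=1$\\ \hline
\end{tabular}
\medskip
\caption{The regimes for the multiple integrals \eqref{eq:multiple}.}\label{tab}
\end{table}

\subsection{Comments}

\begin{Rem}
Earlier proofs begin by locating the few jumps that cause an exceedance. For light tails the number of such jumps is unbounded, and for general $\Phi$ they cannot be located. We condition instead on the particles of bounded rank, and show that the remaining ones produce nearly independent exceedances. By positive association it is enough to bound covariances, as in Newman \cite{N80}. The covariances have a chaos expansion, as in the study of dynamical percolation \cite{SS10}. Its high orders are summable over time for every event. Its low orders are controlled by Proposition \ref{prop:level}, which uses only monotonicity. That proposition is a level-$j$ inequality in the spirit of those for global functions on product spaces \cite{KLLM24,KLM23}; see also \cite{NPY20} for hypercontractivity on Poisson space.
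\end{Rem}

\begin{Rem}
A Cox process directed by a local time first appeared in this setting in \cite{CS24}. The process $Z_{q,\kappa}([0,\cdot])$ is the positive $1/\kappa$-stable analogue of the multiple-stable process obtained in \cite{BOW20} as a limit of \emph{sums}. The idea that jumps too large to be seen by time $n$ lower the extremal index is from \cite{BW23,BW24}. The constant $\mathsf D_{\beta,p}$ in those papers equals the probability that the largest of $p$ uniform spacings is less than $1-\beta$. In the gamma case \eqref{eq:AI} holds, so the extremal index is less than one although there is no local clustering.
\end{Rem}

\begin{Rem}
Three cases are not covered. First, at critical $\beta$ we have no general theorem without \eqref{eq:gap}. Theorem \ref{thm:weibull}(ii) is proved separately, by the method of \cite[Section 5]{BW24}. Second, multiple integrals with jumps of both signs are not monotone, so the symmetric model of \cite{BW24} is not a special case of \eqref{eq:model}. (For $p=1$, Theorem \ref{thm:weibull} does extend to general L\'evy triplets; see Remark \ref{rem:triplet}.) Third, we do not treat the parameters at which \eqref{eq:var} has several maximizers.
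\end{Rem}

\emph{Plan of the paper.} Section \ref{sec:prelim} contains the renewal estimates and the level inequality. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, Theorem \ref{thm:weibull} in Section \ref{sec:weibull}, and Theorem \ref{thm:index} in Section \ref{sec:light}.

\section{Preliminary results}\label{sec:prelim}
We write $w=w_n$. The letter $C$ stands for finite constants that do not depend on $n$.

\subsection{Intersections of renewal processes}
Under \eqref{eq:F} we have, using \cite{D97} for the first relation,
\begin{equation}\label{eq:u}
u(k)\sim\frac{k^{-\bb}}{\mathsf C_F\Gamma(\beta)\Gamma(\bb)},\qquad
\mu(k_1,\dots,k_j\in\tau)=\prod_{l=2}^ju(k_l-k_{l-1})\quad(k_1\le\dots\le k_j).
\end{equation}
In particular $\sum_ku(k)^{m^*}<\infty$. Also $u(k)<1$ for $k\ge1$, since $\Fb(k)>0$. The intersection of $q$ independent copies of $\tau$ is a renewal process with renewal mass function $u^q$. By \cite[Lemma 2.1]{BW24}, the tail $\Fb_q$ of its waiting time satisfies
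\begin{equation}\label{eq:Fq}
\Fb_q(k)=O(k^{-\beta_q})\ \text{ if }\beta_q>0,\qquad
\Fb_q(k)\sim\frac{(\mathsf C_F\Gamma(\beta)\Gamma(\bb))^q}{\log k}\ \text{ if }\beta_q=0,
\end{equation}
and $\Fb_q(k)\downarrow\mathfrak q_q$ if $\beta_q<0$.

The particles that visit $\{1,\dots,n\}$ can be listed as $(\Gamma_i/w,R_{n,i})$, $i\in\N$. Their sets of visits $R_{n,i}\subset\{1,\dots,n\}$ are i.i.d.\ and independent of $\{\Gamma_i\}$, with $\PP(k_1,\dots,k_j\in R_{n,i})=\mu(k_1,\dots,k_j\in\tau)/w$. Put $R_{n,\emptyset}:=\{1,\dots,n\}$,
\[
R_{n,I}:=\bigcap_{i\in I}R_{n,i},\qquad L_{n,I}(G):=\frac{w^{|I|}}n\,|R_{n,I}\cap nG| .
\]
For $|I|=q\ge1$ and $1\le k\le k'\le n$, the renewal property gives
\begin{equation}\label{eq:last}
\PP\big(\max(R_{n,I}\cap[1,k'])=k\big)=w^{-q}\,\Fb_q(k'-k).
\end{equation}

\begin{Lem}\label{lem:local}
\begin{enumerate}[(i)]
\item The measures $\{L_{n,I}\}_{|I|\le m}$ converge jointly in law to atomless random measures $\{L_I\}_{|I|\le m}$ with $\E L_I(G)=|G|$.
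\item For $|I|\le m$ and an interval $G$, $\lim_{\epsilon\downarrow0}\limsup_n\PP(0<L_{n,I}(G)\le\epsilon)=0$.
\item For $|I|=m+1$, $\PP(R_{n,I}\neq\emptyset)\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) By \eqref{eq:u}, $\E\prod_{l=1}^jL_{n,I_l}(G_l)$ is a Riemann sum over $(k_1,\dots,k_j)\in\prod_lnG_l$. For each $i$, its integrand has one factor $wu(k_l-k_{l'})$ for each pair of consecutive points among $\{k_l:i\in I_l\}$. With $k_l=\lceil nx_l\rceil$, this factor tends to $(x_l-x_{l'})^{-\bb}/(\Gamma(\beta)\Gamma(2-\beta))$ and is at most $C(x_l-x_{l'})^{-\bb}$. Each point is the right end of at most $m$ such pairs. So, with the points labelled in increasing order, the integrand is at most $C^j\prod_{l\ge2}(x_l-x_{l-1})^{-m\bb}$. This is integrable because $m\bb<1$. Hence all joint moments converge, and the limits of order $j$ are at most $C^jj!$. The method of moments gives the convergence. The limit is atomless because $\E L_I(G)^2\le C|G|^{2-m\bb}$. For sets $I$ of a given size, the limiting moments are, up to normalization, those of the intersection local times in \cite[Section 2]{BOW20}.

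(ii) We may assume $q=|I|\ge1$. Fix a small $a>0$. By \eqref{eq:Fq} and \eqref{eq:last}, $R_{n,I}$ meets the last $\lceil an\rceil$ points of $nG$ with probability at most $Ca^{1-\beta_q}$. Suppose it meets $nG$ earlier and $L_{n,I}(G)\le\epsilon$. Then the $j=\lfloor\epsilon n/w^q\rfloor$ waiting times after its first point in $nG$ have sum greater than $an$. This has probability at most $j\,\E[\eta_1\wedge an]/(an)\le C\epsilon a^{-\beta_q}$. Let $\epsilon\downarrow0$ and then $a\downarrow0$.

(iii) By \eqref{eq:last} the probability is $w^{-m-1}\sum_{k<n}\Fb_{m+1}(k)$. Either $n/w^{m+1}\to0$, or $n/w^{m+1}$ is bounded and $\Fb_{m+1}(k)\to0$.
\end{proof}

\subsection{A level inequality for increasing events}
Let $\xi$ be a standard Poisson process on $(0,\infty)$. For a measurable set $A$ of configurations, write $\PP(A)=\PP(\xi\in A)$ and
\[
f_j^A(s):=\sum_{J\subset\{1,\dots,j\}}(-1)^{j-|J|}\,\PP(\xi\cup s_J\in A),\qquad W_j(A):=\frac1{j!}\int_{(0,\infty)^j}f_j^A(s)^2\,ds .
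\]
The Fock space representation gives $\sum_{j\ge0}W_j(A)=\PP(A)$, where $W_0(A)=\PP(A)^2$. In law, $\xi_{k'}$ is obtained from $\xi_k$ by keeping each point with probability $u=u(|k-k'|)$ and adding an independent Poisson process of rate $1-u$. So Mehler's formula gives
\begin{equation}\label{eq:mehler}
\Cov\big(\ind_A(\xi_k),\ind_B(\xi_{k'})\big)=\sum_{j\ge1}\frac{u^j}{j!}\langle f_j^A,f_j^B\rangle\le\sum_{j\ge1}u^j\sqrt{W_j(A)W_j(B)} .
\end{equation}
These facts, the Mecke formula and the Harris--FKG inequality are in \cite[Chapters 4, 18 and 20]{LP17}.

Let $\xi\vee\delta$ be obtained by moving all points of $\xi$ in $(0,\delta)$ to $\delta$. We call $A$ \emph{$\delta$-flat} if $\xi\in A$ is equivalent to $\xi\vee\delta\in A$.

\begin{Prop}\label{prop:level}
For $j\in\N$ and $c>0$ there is $C=C(j,c)$ with the following property. If $\delta\in(0,1)$, $A$ is increasing and $\delta$-flat, and $\pi\ge\max(\PP(A),\delta^c)$, then
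\[
W_j(A)\le C\pi^2\delta^{-j}.
\]
\end{Prop}

The event $\{\xi(0,\delta]\ge j\}$ shows that the order is sharp. We treat marks below and above $1$ separately. Put
\[
g(s):=\frac{1+\log((s\vee\delta)/\delta)}{s\vee\delta},\quad s\in(0,1],\qquad\text{so that }g\ge1\text{ and }\int_0^1g^2\le\frac C\delta .
\]

\begin{Lem}\label{lem:boost}
Under the assumptions of Proposition \ref{prop:level}, for $i\le j$ and $s\in(0,1]^i$,
\[
\PP(\xi\cup s\in A)\le C\pi\prod_{l=1}^ig(s_l).
\]
\end{Lem}

\begin{proof}
By flatness we may assume that all $s_l\ge\delta$. Monotonicity, the Mecke formula and H\"older's inequality give, for $a>1$,
\begin{equation}\label{eq:mecke}
[s]\,\PP(\xi\cup s\in A)\le\int_{\prod_l(0,s_l]}\PP(\xi\cup s'\in A)\,ds'\le\E\Big[\ind_A(\xi)\prod_l\xi(0,s_l]\Big]\le\PP(A)^{1-1/a}\prod_l\|\xi(0,s_l]\|_{ia}.
\end{equation}
For $x\le1$ we have $\E(e/x)^{\xi(0,x]}\le e^e$, and hence $\|\xi(0,x]\|_b\le Cb/\log(e/x)$ for all $b\ge1$. Take $a=2\log(e/\delta)$. Then $\PP(A)^{1-1/a}\le\pi\delta^{-c/a}\le C\pi$ and $\|\xi(0,s_l]\|_{ia}\le C(1+\log(s_l/\delta))$.
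\end{proof}

\begin{Lem}\label{lem:small}
Let $B$ be any event, and let $P_j(B)$ be the supremum of $\PP(\xi\cup s\in B)$ over $s\in(1,\infty)^i$, $0\le i\le j$. For $a\ge2$,
\[
\|f_j^B\|_{L^2((1,\infty)^j)}\le C(j,a)\,P_j(B)^{1-1/a}.
\]
\end{Lem}

\begin{proof}
We use induction on $j$. The case $j=0$ is trivial. Put $\Theta=P_j(B)^{1-1/a}$, and let $f$ be the restriction of $f_j^B$ to $(1,R)^j$, $R<\infty$. Fix the coordinates in a nonempty set $J$. The section $f(s_J,\cdot)$ is a signed sum of the kernels of order $j-|J|$ of the events $\{\xi:\xi\cup s_{J'}\in B\}$, $J'\subset J$. So the induction hypothesis gives
\begin{equation}\label{eq:section}
\|f(s_J,\cdot)\|_2\le C\Theta .
\end{equation}

Write $\xi$ as the union of $j$ independent Poisson processes of rate $1/j$, with compensated versions $\hat\xi^{(1)},\dots,\hat\xi^{(j)}$. Put $Y=\int f\,d\hat\xi^{(1)}\cdots d\hat\xi^{(j)}$. The Mecke formula, applied to each of the $j$ processes, gives $\E[\ind_B(\xi)Y]=j^{-j}\|f\|_2^2$. For $v$ with values in a Hilbert space, Rosenthal's inequality for Poisson integrals (see \cite{MR14}) reads
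\[
\E\Big\|\int v\,d\hat\xi^{(i)}\Big\|^a\le C\Big(\int\|v\|^2ds\Big)^{a/2}+C\int\|v\|^ads .
\]
We apply it in one variable after another, as is done for $U$-statistics in \cite{GLZ00}, and then use \eqref{eq:section}:
\[
\E|Y|^a\le C\sum_{J\subset\{1,\dots,j\}}\int\|f(s_J,\cdot)\|_2^a\,ds_J\le C\big(\|f\|_2^a+\Theta^{a-2}\|f\|_2^2\big).
\]
If $\|f\|_2\ge\Theta$, then $\|Y\|_a\le C\|f\|_2$, and H\"older's inequality gives $\|f\|_2^2\le C\Theta\|f\|_2$. So $\|f\|_2\le C\Theta$ in either case. Let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
We split $(0,\infty)^j$ according to the number $i$ of coordinates in $(0,1]$. If $i=j$, then $|f_j^A(s)|\le2^j\PP(\xi\cup s\in A)$, and by Lemma \ref{lem:boost} this part contributes at most $C\pi^2\delta^{-j}$.

Let $i<j$ and $s\in(0,1]^i$. The function $f_j^A(s,\cdot)$ is a signed sum of the kernels $f_{j-i}^B$ of the events $B=\{\xi:\xi\cup s_J\in A\}$. Moving added points from $(1,\infty)$ to $1$ increases a configuration. So Lemma \ref{lem:boost} gives $P_{j-i}(B)\le C\pi g(1)^j\prod_lg(s_l)$. By Lemma \ref{lem:small} and $\pi\ge\delta^c$,
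\[
\|f_j^A(s,\cdot)\|_{L^2((1,\infty)^{j-i})}\le C\pi\,\delta^{-c/a}g(1)^j\prod_lg(s_l).
\]
This part therefore contributes at most $C\pi^2\delta^{-i-2c/a}\log^{2j}(e/\delta)$. For a fixed $a>\max(2,2c)$, that is at most $C\pi^2\delta^{-j}$.
\end{proof}

\section{Convergence for increasing functionals}\label{sec:general}
In this section we prove \eqref{eq:main}. It is enough to do so along a further subsequence of any given subsequence, so we pass to subsequences freely. Let $E_n$ be the event in \eqref{eq:main}. For integers $K<K'$, let $E_n(K,K')$ be the same event after the particles with rank in $(K,K']$ have been deleted. We shall also define an event $E_n'(K)$ for a reduced system. The three steps are
\[
\PP(E_n)\ \approx\ \PP(E_n(K,K'))\ \approx\ \PP(E_n'(K))\ \approx\ \E\exp\Big(-\sum_h\Lambda^{(h)}(G_h)\Big),
\]
where $n\to\infty$, then $K'\to\infty$, and then $K\to\infty$. The last step is the main one and is proved first.

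\subsection{A reduced system}
Stationarity and the union bound give, for $K<K'$,
\begin{equation}\label{eq:psi facts}
\frac1\ell\psi_{n,K,1}\le\psi_{n,K,\ell}\le\psi_{n,K,1},\qquad
0\le\psi_{n,K,\ell}-\psi_{n,K',\ell}\le\psi_{n,K,1}-\psi_{n,K',1}.
\end{equation}
They also show that $\ell\psi_{n,K,\ell}$ is subadditive in $\ell$. Hence $\phi=\lim_\ell\psi_{\infty,\ell}$, and $\phi=\infty$ exactly when $\psi_{\infty,1}=\infty$.

\begin{Lem}\label{lem:Kn}
Along a subsequence there are $K_n\to\infty$, with $2K_n\le\log^2n$, such that $\psi_{n,K_n,\ell}$ and $\psi_{n,2K_n,\ell}$ converge almost everywhere to $\psi_{\infty,\ell}$, for all $q$, all $\ell$ and each of the $d$ sequences of levels. If $\beta$ is critical, we can take $2K_n=\log^2n$.
\end{Lem}

\begin{proof}
For critical $\beta$ this follows from \eqref{eq:gap} and \eqref{eq:psi facts}. Otherwise, local convergence in measure of $[0,\infty]$-valued functions is metrizable. So both sequences converge in that sense if $K_n\to\infty$ slowly enough, and a subsequence converges almost everywhere.
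\end{proof}

We use this $K_n$, with $2K_n=\log^2n$ in the critical case, and put $\delta=K_n/w$. Fix $K$ and call the particles with $\Gamma_i\le K$ the \emph{top} particles. Until the end of Section \ref{sec:cox} we condition on their ranks. We may assume that the convergence in Lemma \ref{lem:Kn} holds at each $\Gamma_I$. Let $\mathcal R$ be the $\sigma$-field generated by the paths of the top particles.

Let $\zeta_k$ be $\xi_k^\delta$ translated by $-\delta$. For large $n$, the process $\{\zeta_k\}$ is a copy of $\{\xi_k\}$ that is independent of $\mathcal R$. For a configuration $\zeta$, let $\zeta^\flat$ be $\zeta\vee\delta$ translated by $\delta$. Then
\begin{equation}\label{eq:sandwich}
\xi_k^{2\delta}\preceq\zeta_k^\flat\preceq\xi_k^\delta .
\end{equation}
An \emph{index} is a pair $\iota=(h,I)$, where $h\le d$ and $I$ is a set of at most $m$ top particles. There are finitely many indices. Put
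\[
A_\iota:=\big\{\zeta:\Phi(\zeta^\flat\cup\Gamma_I/w)>x_n^{(h)}\big\},\qquad
\lambda_\iota:=\frac{n\PP(A_\iota)}{w^{|I|}},\qquad
Y_\iota:=\sum_{k\in R_{n,I}\cap nG_h}\ind_{A_\iota}(\zeta_k),
\]
and $E_n'(K):=\{Y_\iota=0\text{ for all }\iota\}$. The set $A_\iota$ is increasing and $\delta$-flat. Write $\psi_{\iota,\ell}$ and $\phi_\iota$ for $\psi_{\infty,\ell}(\Gamma_I)$ and $\phi(\Gamma_I)$, computed at the levels $x_n^{(h)}$. By \eqref{eq:sandwich} and Lemma \ref{lem:Kn}, $\lambda_\iota\to\psi_{\iota,1}$. We call $\iota$ \emph{finite} or \emph{infinite} according to the value of $\phi_\iota$.

\subsection{Cox approximation}\label{sec:cox}
For indices $\iota=(h,I)$ and $\iota'=(h',I')$ and an integer $\Delta\ge0$, let
\[
\mathcal C_{\iota,\iota'}(\Delta):=\sum_{|k-k'|\ge\Delta}\PP(k\in R_{n,I},\,k'\in R_{n,I'})\,\Cov\big(\ind_{A_\iota}(\zeta_k),\ind_{A_{\iota'}}(\zeta_{k'})\big).
\]
All its terms are nonnegative, by the Harris--FKG inequality.

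\begin{Lem}\label{lem:cov}
With $q=|I|$, $q'=|I'|$ and $c=|I\cap I'|$,
\[
\mathcal C_{\iota,\iota'}(\Delta)\le o(1)(1+\lambda_\iota)(1+\lambda_{\iota'})+2\sqrt{\lambda_\iota\lambda_{\iota'}}\;w^{c-(q+q')/2}\sum_{k\ge\Delta}u(k)^{m^*}.
\]
\end{Lem}

\begin{proof}
With $u=u(|k-k'|)$ we have $\PP(k\in R_{n,I},k'\in R_{n,I'})=w^{c-q-q'}u^c$. We split the series \eqref{eq:mehler} at $j=m^*-c$. The terms with $j\ge m^*-c$ add up to at most
\[
u^{m^*-c}\sqrt{\PP(A_\iota)\PP(A_{\iota'})}=u^{m^*-c}\sqrt{\lambda_\iota\lambda_{\iota'}}\,w^{(q+q')/2}/n .
\]
Summing over $k$ and $k'$ gives the second term of the bound.

For $1\le j<m^*-c$ we apply Proposition \ref{prop:level} with $\pi=(1+\lambda_\iota)w^q/n$, which is at least $\delta^{2/\bb}$ for large $n$, and likewise for $\iota'$. The contribution of order $j$ is then at most
\[
C(1+\lambda_\iota)(1+\lambda_{\iota'})\,K_n^{-j}\cdot\frac1n\sum_{k=0}^{n}(wu(k))^{c+j}.
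\]
By \eqref{eq:u} the last average is bounded if $c+j\le m$. The only other possibility is $c+j=m+1<m^*$. Then $\beta$ is critical, and the average is $O(\log n)=o(K_n)$.
\end{proof}

\begin{Prop}\label{prop:cox}
For each infinite index, $\PP(Y_\iota=0,\ R_{n,I}\cap nG_h\ne\emptyset)\to0$. Moreover,
\[
\PP(E_n'(K))\to\E\exp\Big(-\sum_{\iota=(h,I)}\phi_\iota L_I(G_h)\Big).
\]
\end{Prop}

\begin{proof}
\emph{Infinite indices.} We have $\E[Y_\iota\mid\mathcal R]=\lambda_\iota L_{n,I}(G_h)$ and $\lambda_\iota\to\infty$. By Lemma \ref{lem:cov}, $\E\operatorname{Var}(Y_\iota\mid\mathcal R)\le\mathcal C_{\iota,\iota}(0)=o(\lambda_\iota^2)$. So $Y_\iota/\lambda_\iota-L_{n,I}(G_h)\to0$ in probability, and the first claim follows from Lemma \ref{lem:local}(ii).

\emph{Finite indices: decoupling.} Fix $\ell$. For each finite $\iota$, cut $R_{n,I}\cap nG_h$ into groups of $\ell$ consecutive points, the last of which may be incomplete. For a group $\mathsf g$ of the index $\iota$, put $U_{\mathsf g}=\max_{k\in\mathsf g}\ind_{A_\iota}(\zeta_k)$. Given $\mathcal R$, the indicators $\ind_{A_\iota}(\zeta_k)$ are increasing functions of the remaining particles. So is the difference between the sum and the maximum of any family of them. By the Harris--FKG inequality, the covariance of two such maxima therefore lies between zero and the covariance of the two sums. Adding the groups one at a time, we get
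\[
0\le\PP(\text{all }U_{\mathsf g}=0\mid\mathcal R)-\prod_{\mathsf g}\big(1-\E[U_{\mathsf g}\mid\mathcal R]\big)\le\Sigma_n ,
\]
where $\Sigma_n$ is the sum of $\Cov(\ind_{A_\iota}(\zeta_k),\ind_{A_{\iota'}}(\zeta_{k'}))$ over pairs $(\iota,k),(\iota',k')$ in different groups.

We bound $\E\Sigma_n$. If $I\ne I'$, then $c<(q+q')/2$, and these pairs contribute $o(1)$ by Lemma \ref{lem:cov}. If $I=I'$, the pairs with $|k-k'|\ge\Delta$ contribute at most $o(1)+C\sum_{k\ge\Delta}u(k)^{m^*}$. Each remaining covariance is $O(w^q/n)$. For $h\ne h'$ there are $O(\Delta^2)$ remaining pairs. For $h=h'$ there are $O(\Delta^2)$ for each boundary between consecutive groups, and the expected number of boundaries is at most $n/(\ell w^q)$. Hence
\[
\limsup_n\E\Sigma_n\le C\inf_\Delta\Big(\frac{\Delta^2}\ell+\sum_{k\ge\Delta}u(k)^{m^*}\Big),
\]
which tends to $0$ as $\ell\to\infty$.

\emph{Finite indices: the intensity.} Continue the paths of the top particles beyond $n$. After the first point of $R_{n,I}$ in $nG_h$, the waiting times are i.i.d.\ copies of $\eta_1$. By stationarity of $\{\zeta_k\}$, the variable $\E[U_{\mathsf g}\mid\mathcal R]$ depends only on the waiting times inside $\mathsf g$. So for the complete groups of $\iota$ these variables are the first terms of an i.i.d.\ sequence. They are at most $\ell\PP(A_\iota)=O(w^q/n)$. By \eqref{eq:sandwich} and Lemma \ref{lem:Kn}, their mean is $(\ell w^q/n)(\psi_{\iota,\ell}+o(1))$. The number of groups is $nL_{n,I}(G_h)/(\ell w^q)+O(1)$, where $L_{n,I}(G_h)$ is tight and $w^q/n\to0$. Kolmogorov's maximal inequality now gives
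\[
\sum_{\mathsf g\text{ of }\iota}\E[U_{\mathsf g}\mid\mathcal R]-\psi_{\iota,\ell}L_{n,I}(G_h)\to0\quad\text{in probability}.
\]

\emph{Conclusion.} Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\[
\PP(E_n'(K))=\E\Big[\exp\Big(-\sum_{\iota\text{ finite}}\phi_\iota L_{n,I}(G_h)\Big)\prod_{\iota\text{ infinite}}\ind\{L_{n,I}(G_h)=0\}\Big]+o(1).
\]
Replace each indicator by $\exp(-aL_{n,I}(G_h))$. By Lemma \ref{lem:local}(ii), the upper limit of the resulting error tends to $0$ as $a\to\infty$. Lemma \ref{lem:local}(i) completes the proof.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:general} and Corollary \ref{cor:criterion}}

\begin{proof}[Proof of Theorem \ref{thm:general}]
When $K_n\ge K'$, monotonicity and \eqref{eq:sandwich} give $E_n\subset E_n(K,K')\subset E_n'(K)$. By Proposition \ref{prop:cox} and monotone convergence, $\lim_K\lim_n\PP(E_n'(K))$ is the right-hand side of \eqref{eq:main}. It remains to bound the two differences.

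Suppose that $E_n'(K)$ occurs and $E_n(K,K')$ does not. Let $k\in nG_h$ be a time of exceedance after the deletion, and let $I$ be the set of top particles present at $k$. By Lemma \ref{lem:local}(iii) and Proposition \ref{prop:cox}, outside an event of probability $o(1)$ we have $|I|\le m$ and $(h,I)$ is finite. Also, by \eqref{eq:sandwich},
\[
\Phi(\xi_k^{K'/w}\cup\Gamma_I/w)>x_n^{(h)}\ge\Phi(\xi_k^{2\delta}\cup\Gamma_I/w).
\]
Given the top ranks, the expected number of $k\in R_{n,I}$ with this property is $\psi_{n,K',1}(\Gamma_I)-\psi_{n,2K_n,1}(\Gamma_I)$. For a finite index this tends to $0$ as $n\to\infty$ and then $K'\to\infty$. By bounded convergence for the conditional probabilities,
\[
\lim_{K'\to\infty}\limsup_n\PP\big(E_n'(K)\setminus E_n(K,K')\big)=0 .
\]

Next let $\Omega_n$ be the event that no time in $\{1,\dots,n\}$ is visited by $m^*$ particles of rank at most $\log^2n$. Then $\PP(\Omega_n^c)\le n(\log^2n/w)^{m^*}\to0$. On $E_n^c$ let $k^*$ be the first time at which one of the levels is exceeded in its interval. Define
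\[
\chi_n(K):=\E\big[\xi_{k^*}(0,K/w];\,E_n^c\cap\Omega_n\big].
\]
This is increasing in $K$, and at most $m^*$ for $K\le\log^2n$. So along a subsequence $\chi_n(K)\to\chi(K)$ for all $K\in\N$, with $\chi$ increasing and bounded. On $E_n(K,K')\setminus E_n$, some deleted particle is present at $k^*$. Hence
\[
\limsup_n\PP\big(E_n(K,K')\setminus E_n\big)\le\chi(K')-\chi(K)\le\chi(\infty)-\chi(K),
\]
which tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
We first show that $\phi$ and $\psi_{\infty,1}$ vanish together, almost everywhere. By \eqref{eq:psi facts} it suffices to consider $t\in(0,\infty)^q$ with $0<\psi_{\infty,1}(t)<\infty$. Define $A$ like $A_\iota$, with $t$ in place of $\Gamma_I$, and put $Y=\sum_{j<\ell}\ind_A(\zeta_{\eta_j})$. By Proposition \ref{prop:level}, $W_j(A)/\PP(A)\le Cw^{q+j}/(nK_n^j)\to0$ for $0\le j<m^*-q$. Also $\sum_{j\ge1}\E u(\eta_j)^{m^*-q}=\sum_{k\ge1}u(k)^{m^*}$. So \eqref{eq:mehler} gives
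\[
\E Y^2\le\ell\,\PP(A)\Big(1+2\sum_{k\ge1}u(k)^{m^*}+o(1)\Big).
\]
Since $\PP(Y>0)\ge(\E Y)^2/\E Y^2$, we get $\psi_{\infty,\ell}(t)\ge\psi_{\infty,1}(t)/C$ with $C$ independent of $\ell$.

The condition of the corollary thus says that $\phi=0$ almost everywhere for $q\ge1$. If it holds, $\Lambda$ is deterministic and \eqref{eq:main} gives independence.

Conversely, assume independence and write $\E e^{-\Lambda([0,1])}=e^{-c}$, $c<\infty$. For a partition of $[0,1]$ into intervals $G_h$,
\[
\E\sum_h\big(1-e^{-\Lambda(G_h)}\big)\le-\sum_h\log\E e^{-\Lambda(G_h)}=c .
\]
The measure $\Lambda$ is an increasing limit of finite atomless measures. Letting the mesh tend to $0$, we get $\E\Lambda([0,1])\le c$ by Fatou's lemma. The equality case of Jensen's inequality then forces $\Lambda([0,1])=c$ almost surely. In particular,
\[
c=\E\big[\Lambda([0,1])\mid\Gamma_1>K\big]=\sum_{q=0}^m\frac1{q!}\int_{(K,\infty)^q}\phi(t)\,dt\qquad\text{for every }K\ge0 .
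\]
Hence $\phi=0$ almost everywhere for $q\ge1$.
\end{proof}

\section{Convergence for semi-exponential tails, $\gamma<1$}\label{sec:weibull}
In this section we prove Theorem \ref{thm:weibull}. We first analyse \eqref{eq:var}, and then show that exceedances come from configurations close to the maximizer. For $r\ge1$ we compute $\phi$ by Laplace's method and apply Theorem \ref{thm:general}. For $r=0$ we use a direct Poisson approximation. From now on $T:=\log n$.

\subsection{The variational problem}\label{sec:var}
A decreasing nonnegative sequence with sum at most $2$ has $z_i\le2/i$. Such sequences form a compact set for uniform convergence, and $Q$ is continuous on it because $1/\gamma>1$. So \eqref{eq:var} has a maximizer.

\begin{Lem}\label{lem:var}
Every maximizer has sum one and is of some type $(q,r)$, with $N\ge p$. If $q,r\ge1$, then $\kappa>1$. If $r\ge2$, then $\sigma>0$ and
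\begin{equation}\label{eq:stable}
N<\frac{p-\gamma}{1-\gamma}.
\end{equation}
The maximizer is unique if $p=1$, and for almost every $(\beta,\gamma)$ if $p\ge2$.
\end{Lem}

\begin{proof}
The maximum is positive, so at least $p$ coordinates are positive. If the sum were less than one, a new small coordinate would increase $Q$.

Take two positive coordinates, and let $x_1\ge x_2$ be their $1/\gamma$-th powers. As a function of these, $Q=Ax_1x_2+B(x_1+x_2)+\text{const}$, where $A$ and $B$ are $e_{p-2}$ and $e_{p-1}$ of the other powers. We have $A>0$ if $p\ge2$, and $(A,B)=(0,1)$ if $p=1$. Move the two coordinates with their sum fixed, by putting $x_{1,2}=\varrho(t)e^{\pm t}$ with $\varrho(t)=x(\cosh\gamma t)^{-1/\gamma}$ and $t\ge0$. Then
\[
\frac{dQ}{dt}=\frac{2\varrho\sinh((1-\gamma)t)}{\cosh\gamma t}\,\big(B-A\chi(t)\big),\qquad \chi(t):=\frac{\varrho(t)\sinh\gamma t}{\sinh((1-\gamma)t)} .
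\]
From $1/v<\coth v<1/v+\tanh v$ we get
\[
(\log\chi)'=-\tanh\gamma t+\gamma\coth\gamma t-(1-\gamma)\coth((1-\gamma)t)<0 .
\]
So $B-A\chi$ is either strictly increasing or a positive constant.

Suppose the two coordinates differ, so that they correspond to some $t_0>0$. All smaller $t$ are feasible. If $B-A\chi(t_0)\le0$, then $Q$ would be strictly decreasing on $(0,t_0)$, which contradicts maximality. So $dQ/dt>0$ at $t_0$, and the larger coordinate must equal $\bb$. This proves that the positive coordinates below $\bb$ are equal, and that $\kappa>1$.

Suppose the two coordinates are equal and below $\bb$. Then $t=0$ is a local maximum, which forces $B<A\chi(0+)=Ax\gamma/(1-\gamma)$. Hence $d^2Q/dt^2<0$ at $0$. The two coordinates are $x^\gamma(1\pm\tanh\gamma t)$, so this says that $\sigma>0$. The other $N-2$ positive powers are at least $x$, so $(p-1)B\ge(N-p)xA$. The two inequalities together give \eqref{eq:stable}.

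If $r\le1$, the type must be $(m,1)$ for non-critical $\beta$ and $(m+1,0)$ for critical $\beta$. For $p=1$ the inequality $B<A\chi(0+)$ is impossible, so $r\le1$ and the maximizer is unique. In general, the value of $Q$ at the point of type $(q,r)$, $r\ge1$, is a real analytic function of $(\bb,1/\gamma)\in(0,1/q)\times\R$. At $1/\gamma=0$ it equals $\binom Np$, and its derivative in $1/\gamma$ is $\binom{N-1}{p-1}(q\log\bb+r\log(\beta_q/r))$. These determine $(q,r)$. So the values of two different types agree only on a null set.
\end{proof}

\begin{Rem}
We verify statements (1)--(3) made after Theorem \ref{thm:weibull}.

(1) Put $Z=Z_{q,\kappa}([0,1])$. Since $\E[Z\mid\Gamma]\le\prod_i(1+\Gamma_i^{-\kappa})$, we have $\E Z^a<\infty$ for $0<a<1/\kappa$. The term $I=\{1,\dots,q\}$ alone gives $\PP(Z>x)\ge C^{-1}x^{-1/\kappa}\log^{q-1}x$ for large $x$. So for $q\ge2$ the variable $Z$ is neither stable nor constant. Its Laplace transform is then not of the form $\exp(-cs^a)$, and $\E\exp(-e^{-x}Z)$ is not a Gumbel distribution function.

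(2) The proof of Lemma \ref{lem:var} also applies with the bound $\bb$ replaced by $1$. It shows that the maximizer then consists of $N^*$ equal parts. This point is feasible for \eqref{eq:var} when $\bb\ge1/N^*$. We have $N^*\to\infty$ as $\gamma\uparrow1$ because $\binom NpN^{-p}$ is strictly increasing in $N$.

(3) For $p=2$ and $\gamma=2/3$ we have $N^*=2$, and \eqref{eq:stable} reads $N\le3$. Since $r\ge1$ implies $N\bb>1$, we get $r\le1$ for $\beta\ge2/3$. For $1/2<\beta<2/3$ the candidate types are $(2,1)$, $(1,2)$ and $(0,3)$. As $\beta\downarrow1/2$ their values tend to $1/8$, $2\cdot8^{-3/2}+1/64$ and $1/9$, and the first is the largest. As $\beta\uparrow2/3$ all three candidates tend to $(1/3,1/3,1/3)$. At this point $B=x<2x=A\chi(0+)$, so it is a strict local maximum among triples with sum one. Hence $(0,3)$ is the maximizer for $\beta$ slightly below $2/3$.
\end{Rem}

\subsection{Localization}
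Call $y=\log(1/s)$ the \emph{height} of the mark $s$. The heights in $\xi=\xi_0$ form a Poisson process with intensity $e^{-y}dy$. By \eqref{eq:W}, $V(e^{-y})=H(y+o(1))$ as $y\to\infty$. Karamata's theorem gives, locally uniformly in $z\in(0,\infty)^N$,
\begin{equation}\label{eq:smooth}
T^i\,\nabla^i\Psi(Tz)/H(T)^p\to\nabla^iQ(z),\qquad i=0,1,2 .
\end{equation}
Since $y^{(n)}/T\to z^*$, we have $a_n\sim\partial_NQ(z^*)H(T)^p/T$. For fixed $x\in\R$, the levels $x_n:=b_n+a_nx$ satisfy $x_n\sim Q(z^*)H(T)^p$.

Given $\epsilon>0$, call a point \emph{high} if its height exceeds $\epsilon T$. Let $S_\epsilon$ be $T/H(T)$ times the sum of $V(s)$ over the points of $\xi$ that are not high. It is independent of the high points.

\begin{Lem}\label{lem:low}
For each $a>0$ and all sufficiently small $\epsilon$, $\E e^{aS_\epsilon}\to1$.
\end{Lem}

\begin{proof}
We have $\log\E e^{aS_\epsilon}=\int_{n^{-\epsilon}}^\infty(e^{aTV(s)/H(T)}-1)\,ds$, and $T/H(T)\to0$. For $y$ beyond some $y_0$, the function $H(y)/y$ increases and $V(e^{-y})\le2H(y)$. So for $y_0\le y\le\epsilon T$, small $\epsilon$ and large $n$,
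\[
aTV(e^{-y})/H(T)\le3a\epsilon^{1/\gamma-1}y\le y/2 .
\]
On $(e^{-y_0},\infty)$ the function $V$ is bounded and integrable. Dominated convergence applies.
\end{proof}

Call a configuration \emph{good} if $S_\epsilon\le T$ and it has exactly $N$ high points, whose ordered heights satisfy $|y_i/T-z_i^*|<\epsilon$. Adding jumps of total size $v$ to jumps of total size $v'$ raises $e_p$ by at most $v(v+v')^{p-1}$. Hence, uniformly over good configurations,
\begin{equation}\label{eq:good}
\Psi(y)-o(a_n)\le\Phi\le\Psi(y)+o(a_n)+C_0a_nS_\epsilon ,
\end{equation}
where $C_0$ does not depend on $\epsilon<z_N^*/2$.

\begin{Lem}\label{lem:loc}
Let $\epsilon$ be sufficiently small. For $0\le j\le m$, $t\in(0,\infty)^j$ and $K>0$, the probability that $\xi^{K/w}\cup t/w$ is not good and has $\Phi>x_n$ is $o(w^j/n)$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:low}, $\PP(S_\epsilon>T)=O(n^{-2})$. By compactness and uniqueness, there is $\delta\in(0,1/2)$ such that every decreasing nonnegative $z$ with
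\begin{equation}\label{eq:near}
z_1\le\bb+\delta,\qquad\sum_iz_i\le1+2\delta,\qquad Q(z)\ge Q(z^*)-\delta
\end{equation}
satisfies $\sup_i|z_i-z_i^*|<\epsilon$. Let $\delta'\in(0,1)$ be small. By Lemma \ref{lem:low}, choose $\epsilon'<\epsilon$ with $\PP(S_{\epsilon'}>\delta'T)=O(n^{-2})$. Let $z$ list the heights above $\epsilon'T$ in $\xi^{K/w}\cup t/w$, divided by $T$. It suffices to check \eqref{eq:near}.

The first inequality holds for large $n$, and the planted points have $z_i=\bb+o(1)$. Let $\Sigma$ be the sum of the heights above $\epsilon'T$ in $\xi$. Then $\E e^{a\Sigma}\to1$ for each $a\in(0,1)$. Taking $a$ close to one gives $\PP(\Sigma>(\beta_j+\delta)T)=o(w^j/n)$. Outside this event the second inequality holds, and so $z$ has at most $2/\epsilon'$ positive entries. If also $S_{\epsilon'}\le\delta'T$, then
\[
\Phi/H(T)^p\le Q(z)+C\delta'+o(1),
\]
with $C$ depending only on $p$ and $\gamma$. When $C\delta'<\delta$, the third inequality follows from $\Phi>x_n$.
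\end{proof}

From now on $\epsilon$ is fixed and small, and $S:=S_\epsilon$. In particular $\E e^{8C_0S}\to1$, and so $S\to0$ in probability.

\subsection{Proof of Theorem \ref{thm:weibull}, $r\ge1$}
Here $q\le m$ and $\beta_N<0$. Put $\mathfrak C':=\mathfrak C/\mathfrak q_N$.

\begin{Lem}\label{lem:laplace}
Let $j\le m$, $t\in(0,\infty)^j$ and $K\ge1$. If $j>q$, then $\psi_{n,K,1}(t)\to0$. If $j\le q$, then
\[
\psi_{n,K,1}(t)\to\mathfrak C'e^{-x}[t]^{-\kappa}\,\frac1{(q-j)!}\Big(\frac{K^{1-\kappa}}{\kappa-1}\Big)^{q-j}.
\]
For $q=0$ the limit is $\mathfrak C'e^{-x}$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:loc} only good configurations count. We may assume $z_N^*+2\epsilon<\bb$. The planted points must then be among the $q$ highest, which settles the case $j>q$.

Let $j\le q$, and write the heights of the high points as
\[
y=y^{(n)}+\Big(-g_1,\dots,-g_q,\ \frac vr\mathbf 1+\sqrt T\,\omega\Big),\qquad v\in\R,\quad\omega\in\R^r,\quad\omega\perp\mathbf 1 .
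\]
Here $g_i=\log t_i$ for $i\le j$, and $g_i>\log K$ for $i>j$. If $r=1$ there is no variable $\omega$. Put $g^+=\sum_{i>j}g_i$. The unplanted high points have density
\[
(1+o(1))\prod_{i>j}e^{-y_i}=(1+o(1))\,\frac{w^j}n\,T^{-(r-1)/2}e^{g^+-v},
\]
and the change of variables has Jacobian $T^{(r-1)/2}/\sqrt r$. Therefore
\begin{equation}\label{eq:integral}
\psi_{n,K,1}(t)=\frac{1+o(1)}{(q-j)!\,r!\sqrt r}\int e^{g^+-v}\,\PP(\Phi>x_n,\ S\le T\mid y)\,dg_{j+1}\cdots dg_q\,dv\,d\omega+o(1),
\end{equation}
where the integral is over $g_i>\log K$ and $\max_i|y_i/T-z_i^*|<\epsilon$.

By symmetry, $\nabla\Psi(y^{(n)})$ is orthogonal to $(0,\omega)$, and the Hessian form of $Q$ at $z^*$ takes the value $-\sigma\,\partial_NQ(z^*)|\omega|^2$ on this vector. So for fixed $(g,v,\omega)$, Taylor's formula and \eqref{eq:smooth} give
\[
\frac{\Psi(y)-b_n}{a_n}\to v-\kappa\sum_{i\le q}g_i-\frac\sigma2|\omega|^2 .
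\]
By \eqref{eq:good}, the probability in \eqref{eq:integral} tends almost everywhere to the indicator that this limit exceeds $x$. Integrating over $v$, then $\omega$, then $g$ gives the stated value.

It remains to dominate the integrand. Choose $\delta\in(0,1/2)$, and if $q\ge1$ take it so small that $\kappa':=(\kappa-\delta)/(1+\delta)>1$. Go from $y^{(n)}$ to $y^{(n)}+(0,\sqrt T\omega)$ and then straight to $y$. Use the second derivatives of $\Psi$ on the first segment and its first derivatives on the second. For small $\epsilon$ and large $n$, \eqref{eq:smooth} gives on the whole domain
\[
\frac{\Psi(y)-b_n}{a_n}\le-\frac\sigma4|\omega|^2+v+\delta|v|-(\kappa-\delta)g^++C .
\]
By \eqref{eq:good}, an exceedance therefore requires $v\ge v_0-C-2C_0S$, where $v_0:=\kappa'g^++\sigma|\omega|^2/8$. By Markov's inequality, the probability in \eqref{eq:integral} is at most $\min(1,Ce^{2(v-v_0)})$. With this bound, the integral over $v$ is $Ce^{g^+-v_0}$. That is integrable in $(g,\omega)$ because $\kappa'>1$.
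\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weibull}(i)]
We may pass to a subsequence on which the levels are regular. For $j\ne q$, Lemma \ref{lem:laplace} gives $\psi_{\infty,1}=0$ on $(0,\infty)^j$. There $\phi=0$, and \eqref{eq:gap} holds.

Let $j=q$. Let $B_k$ be the event that $\xi_k^{K/w}$ has exactly $r$ high points, that their heights are within $\epsilon T$ of $z_N^*T$, and that these points together with $t/w$ already give $\Phi>x_n$. This event is contained in the exceedance event at time $k$. The computation in Lemma \ref{lem:laplace}, with $S$ replaced by $0$, shows that the two events differ by probability $o(w^q/n)$. On $B_k$ no particle of rank in $(K,\log^2n]$ is present at $k$, so \eqref{eq:gap} holds.

We may now replace exceedances by the events $B_k$ in \eqref{eq:psi}. Decomposing according to the last one that occurs, we get
\[
\psi_{n,K,\ell}(t)=\mathfrak C'e^{-x}[t]^{-\kappa}\cdot\frac1\ell\sum_{i=0}^{\ell-1}\PP\big(B_{\eta_1}^c\cap\dots\cap B_{\eta_i}^c\mid B_0\big)+o(1).
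\]
Given $\xi_0$, the $r$ high particles follow independent copies of $\tau$. The particles absent at time $0$ are independent of $\xi_0$. With probability tending to one, none of them is high and present at one of the times $\eta_1,\dots,\eta_\ell$. In that case $B_{\eta_l}$ occurs exactly when all $r$ particles are present at $\eta_l$. So the $i$-th conditional probability tends to the probability that none of $\eta_1,\dots,\eta_i$ lies in all of $r$ further copies of $\tau$. As $i\to\infty$ this decreases to $\mathfrak q_N$. Hence $\phi(t)=\mathfrak Ce^{-x}[t]^{-\kappa}$, and $\Lambda=\mathfrak Ce^{-x}Z_{q,\kappa}$.

Theorem \ref{thm:general} gives, for disjoint intervals,
\begin{equation}\label{eq:fdd}
\PP\big(M_n(G_h)\le b_n+a_nx_h,\ h\le d\big)\to\E\exp\Big(-\mathfrak C\sum_he^{-x_h}Z_{q,\kappa}(G_h)\Big).
\end{equation}
Overlapping intervals split into disjoint intervals and finitely many points. Single points are negligible because the levels tend to infinity.
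\end{proof}

\subsection{Proof of Theorem \ref{thm:weibull}, $r=0$}
Now $N=q\ge2$ and $\beta_q=0$, so $w^q\sim(\mathsf C_F/\bb)^qn$. Define
\[
\mathcal E_n(x):=\bigcup\big\{R_{n,I}:|I|=q,\ [\Gamma_I]\le\rho_ne^{-x}\big\}.
\]
The next lemma is the version without signs of the Poisson approximation in \cite[Section 5]{BW24}. The proof uses the same decomposition by first and last renewals.

\begin{Lem}\label{lem:poisson}
For disjoint intervals $G_h$ and $x_h\in\R$,
\[
\PP\big(\mathcal E_n(x_h)\cap nG_h=\emptyset,\ h\le d\big)\to\exp\Big(-\mathfrak C\sum_he^{-x_h}|G_h|\Big).
\]
\end{Lem}

\begin{proof}
We condition on $\{\Gamma_i\}$. The number of $q$-subsets of $\N$ with product at most $\rho$ is asymptotic to $\rho\log^{q-1}\rho/(q!(q-1)!)$ \cite[Lemma 4.3]{BW24}. Use this with $q-1$ in place of $q$, together with $\Gamma_i/i\to1$. It shows that at most $C\rho\log^{q-2}\rho/i$ of the sets with $[\Gamma_I]\le\rho$ contain a given $i$. So the sets containing a small index are negligible, and the number of $I$ with $[\Gamma_I]\le\rho$ has the same asymptotics as for the integers. In particular,
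\[
|\{I:[\Gamma_I]\le\rho_ne^{-x}\}|\sim\frac{e^{-x}\,T}{q!(q-1)!},
\]
and the number of intersecting pairs of such sets is at most $\sum_i(C\rho_n\log^{q-2}\rho_n/i)^2=O(T^2/\log^2T)$.

For a finite union $G$ of intervals, \eqref{eq:Fq} and \eqref{eq:last} give
\[
\PP(R_{n,I}\cap nG\ne\emptyset)\sim(\Gamma(\beta)\Gamma(2-\beta))^q\,|G|/T .
\]
Indeed, the upper bound is a sum over the intervals of $G$, and the lower bound comes from the event $\{\max R_{n,I}\in nG\}$.

Let $|I\cap I'|=c\in\{1,\dots,q-1\}$. If $R_{n,I}$ and $R_{n,I'}$ are both nonempty, the minimum $k$ of one is at most the maximum $k'$ of the other. Given the required visits at $k$ and $k'$, the paths before $k$, read backwards, and the paths after $k'$ are independent renewal processes, by \eqref{eq:u}. Hence
\begin{align*}
\PP(R_{n,I}\neq\emptyset,\ R_{n,I'}\neq\emptyset)&\le2w^{c-2q}\sum_{1\le k\le k'\le n}\Fb_q(k-1)\,u(k'-k)^c\,\Fb_q(n-k')\\
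&\le2w^{c-2q}\sum_{k<n}u(k)^c\sum_{k<n}\Fb_q(k)^2\le\frac C{T^2}.
\end{align*}

Let $U_I$ be the indicator that $R_{n,I}$ meets $nG_h$ for some $h$ with $[\Gamma_I]\le\rho_ne^{-x_h}$. It is independent of $\{U_{I'}:I'\cap I=\emptyset\}$. By \cite[Theorem 1]{AGG89},
\[
\Big|\PP(\text{all }U_I=0)-e^{-\sum_I\E U_I}\Big|\le\sum_{I\cap I'\ne\emptyset}\E U_I\,\E U_{I'}+\sum_{I\cap I'\ne\emptyset,\ I\ne I'}\E[U_IU_{I'}].
\]
By the estimates above, the right-hand side is $O(1/\log^2T)$, and $\sum_I\E U_I\to\mathfrak C\sum_he^{-x_h}|G_h|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weibull}(ii)]
Fix $x\in\R$ and $\delta,K\in(0,1)$, and work on the event $\{\Gamma_1>K\}$. We show that, outside an event of probability $o(1)$,
\begin{equation}\label{eq:incl}
\mathcal E_n(x+\delta)\subset\{k\le n:X_k>x_n\}\subset\mathcal E_n(x-\delta).
\end{equation}
Letting $\delta,K\downarrow0$ and using Lemma \ref{lem:poisson} then gives \eqref{eq:fdd} with Lebesgue measure in place of $Z_{q,\kappa}$.

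The particle $i$ has height $\log w-g_i$, where $g_i=\log\Gamma_i>\log K$. By \eqref{eq:smooth}, uniformly for $\log K<g_i\le C\log T$,
\begin{equation}\label{eq:taylor0}
\Psi(y^{(n)}-g)=b_n+a_n\Big(\log\rho_n-\sum_ig_i+o(1)\Big).
\end{equation}
With monotonicity this gives the first inclusion.

By Lemma \ref{lem:loc} with $j=0$ and the union bound, we may assume that $\xi_k$ is good at every exceedance time $k$. For good configurations, \eqref{eq:smooth} gives $\Psi(y^{(n)}-g)\le\Psi(y^{(n)})-a_n(\frac12\sum_ig_i-C)$. So by \eqref{eq:good} an exceedance requires
\[
\sum_ig_i\le2\log T+C+2C_0S .
\]
The expected number of good times that satisfy this inequality and have $C_0S>\delta/2$ is at most
\[
\frac n{w^q}\,\E\Big[\int e^{\sum_ig_i}dg\,;\ C_0S>\delta/2\Big]\le CT^4\,\E\big[e^{4C_0S};\,C_0S>\delta/2\big]\le CT^4\,\PP(C_0S>\delta/2)^{1/2}.
\]
Here the integral is over those $g\in(\log K,\infty)^q$ that satisfy the inequality. The right-hand side tends to $0$, because $\sum_{s\in\xi}V(s)$ has all moments and $H(T)/T$ grows faster than some positive power of $T$. At all other exceedance times $g_i=O(\log T)$ and $C_0S\le\delta/2$. So \eqref{eq:good} and \eqref{eq:taylor0} give the second inclusion.
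\end{proof}

\begin{Rem}\label{rem:triplet}
For $p=1$, Theorem \ref{thm:weibull} remains true for $X_k+Y_k$, where $Y$ is any independent stationary sequence with $\E e^{Y_0}<\infty$. This allows a Gaussian component, negative jumps and compensated small jumps, as in \cite{CS24}. For the lower bound, at the time where $X$ attains $M_n(G)$ the value of $Y$ has the law of $Y_0$, while $a_n\to\infty$. For the upper bound, add $Y_k^+T/H(T)$ to $S_\epsilon$. Lemmas \ref{lem:low}, \ref{lem:loc} and \ref{lem:laplace} and the second inclusion in \eqref{eq:incl} hold with the same proofs. This settles $r=0$. For $r=1$, condition on the ranks $\Gamma_i\le1$. The expected number of $k$ with $X_k\le x_n<X_k+Y_k^+$, at which the top particles present are exactly $I$, is at most the change in $\psi_{n,1,1}(\Gamma_I)$ caused by $Y^+$. This tends to $0$ for $|I|\le m$, and Lemma \ref{lem:local}(iii) handles larger $I$.
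\end{Rem}

\section{Convergence for exponential and lighter tails, $\gamma\ge1$}\label{sec:light}
We first derive the formula for the extremal index from Theorem \ref{thm:general}, and then identify $D$ in each example.

\begin{proof}[Proof of Theorem \ref{thm:index}]
We may assume that the levels are regular. For $q=0$, and for $K$ fixed or $K=\log^2n$,
\[
\psi_{n,K,1}=ne^{K/w}\,\PP(X_0>x_n,\ \min\xi_0>K/w)\to\lambda\theta .
\]
Let $q\ge1$ and $K>\max_it_i$. With probability at least $w^{-q}/C$, the configuration $\xi_0$ has exactly $q$ points in $(0,K/w]$, and they can be labelled so that the $i$-th lies in $(t_i/2w,t_i/w]$. This event is independent of $\xi_0^{K/w}$. On it, $\xi_0\succeq\xi_0^{K/w}\cup t/w$ and $D_n=\bb+O(1/T)$. Since $\PP(D=\bb)=0$,
\[
\psi_{n,K,1}(t)\le Cn\,\PP\big(X_0>x_n,\ |D_n-\bb|\le C/T\big)\to0 .
\]
So \eqref{eq:gap} holds, and $\phi=0$ for $q\ge1$. If $\theta=0$, the proof is complete. Under \eqref{eq:AI}, Bonferroni's inequality gives $\psi_{n,K,\ell}-\psi_{n,K,1}\to0$ for $q=0$. Then $\Lambda$ is $\theta\lambda$ times Lebesgue measure, which is \eqref{eq:index}.

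It remains to show that $D=0$ implies \eqref{eq:AI}. Fix $\epsilon>0$, and let $\delta=n^{-\epsilon}$ and $A=\{\xi:\Phi(\xi\vee\delta)>x_n\}$. This set is increasing and $\delta$-flat. It is contained in $\{\Phi>x_n\}$, and the difference has probability $o(1/n)$ because $D=0$. Proposition \ref{prop:level} gives $W_j(A)\le Cn^{j\epsilon-2}$, which is $o(1/n)$ for $j<1/\epsilon$. So by \eqref{eq:mehler},
\[
\limsup_nn\,\PP(X_0>x_n,\ X_k>x_n)\le\lambda\,u(k)^{1/\epsilon}.
\]
Since $u(k)<1$, letting $\epsilon\downarrow0$ gives \eqref{eq:AI}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:light}]
Let $J=V(\min\xi_0)$ be the largest jump and $Y=\sum_{s\in\xi_0}V(s)$ the sum of all jumps. Limits of random variables below are in law, given $X_0>x_n$. Events of probability $o(1/n)$, such as $\{\min\xi_0>T^2\}$, can be ignored. In cases (i) and (ii) we have $\log\nu(x,\infty)\sim-x$, so $\E e^{bY}<\infty$ for $b<1$. Hence $\PP(Y>(1+\epsilon)T)=o(1/n)$ for every $\epsilon>0$, and $D_n-J/T\to0$.

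(i) Here $X_0=Y\ge J$, so $x_n\sim T$ and $X_0/T\to1$. Thus $D$ is the limit of $J/X_0$.

Let $a=0$. Then $X_0$ is gamma distributed with shape $c$. The ratio $J/X_0$ is independent of $X_0$ and has the law of $P_c$, which is continuous \cite{K75,ABT03}. For $c=1$, $\PP(P_1\le1/v)$ is Dickman's function at $v$ \cite{ABT03}. To check \eqref{eq:AI}, write $X_0=Y_0+Y_1$ and $X_k=Y_0+Y_2$, where $Y_0$ is the sum of the common jumps. These are independent gamma variables, with shapes $cu(k)$, $c(1-u(k))$ and $c(1-u(k))$. The pair $(Y_0/X_0,Y_2)$ is independent of $X_0$, and $Y_0/X_0<1$ almost surely. So $X_k/x_n$ converges to a variable that is less than one, which gives \eqref{eq:AI}.

Let $a>0$. The number of jumps is finite. Given that it equals $j$, the sum $X_0$ is gamma with shape $ja$ and is independent of $J/X_0$. This ratio tends to $0$ in probability as $j\to\infty$. The tail of the gamma law with shape $ja$ is negligible compared with that of shape $(j+1)a$. So the number of jumps tends to infinity given $X_0>x_n$, and $D=0$.

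Let $a<0$. The law of the jumps is obtained from that for the stable L\'evy density $cx^{a-1}$ by a change of measure proportional to $e^{-X_0}$. So the two laws agree given $X_0=x$. Let $f$ be the density of the stable sum, so that $f(x)\sim cx^{a-1}$. By the Mecke formula, for $\epsilon<1/2$,
\[
\PP\big(J>(1-\epsilon)x\mid X_0=x\big)=\frac1{f(x)}\int_0^{\epsilon x}c(x-y)^{a-1}f(y)\,dy\ge\frac{cx^{a-1}}{f(x)}\int_0^{\epsilon x}f(y)\,dy\to1 .
\]
Hence $D=1$ and $\theta=0$.

(ii) For fixed $j$ and $\epsilon$, there are $j$ jumps larger than $(1-\epsilon)T/j$ with probability $n^{-1+\epsilon+o(1)}$. So $x_n\ge\binom jp((1-\epsilon)T/j)^p$ for large $n$, and $\liminf_np!\,x_n/T^p\ge1$. For $p\ge2$ we also have $p!\,X_0\le Y^p-J^p$. Since $Y\le(1+\epsilon)T$ outside a negligible event, $J/T\to0$. Thus $D=0$.

(iii) Fix $\epsilon\in(0,1)$. By the Mecke formula and monotonicity,
\[
\PP(X_0>x_n,\ \min\xi_0\le n^{-\epsilon})\le n^{-2}+n^{-\epsilon}\,\PP\big(\Phi(\xi_0\cup n^{-2})>x_n\big).
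\]
For large $n$ we have $V(n^{-2})\le(2T)^{1/\gamma}$. Fix $s_0\le1$ with $V(s_0)>0$. Splitting a jump into pieces does not decrease $e_p$. So the last probability can only increase if the added mark $n^{-2}$ is replaced by $j=O(T^{1/\gamma})$ copies of $s_0$. The inequality \eqref{eq:mecke} does not use flatness. Applying it with $a=T$, we bound the probability by
\[
s_0^{-j}\,\PP(X_0>x_n)^{1-1/T}(CjT)^j=n^{-1+o(1)},
\]
because $\gamma>1$. Hence $\PP(X_0>x_n,\ D_n\ge\epsilon)=o(1/n)$, and $D=0$.
\end{proof}

\end{document}
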